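\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prob}[Thm]{Problem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
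\DeclareMathOperator{\im}{Im}

\title{Uniqueness of the derived equivalence for stratified Mukai flops on $G(r,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

This paper concerns the derived equivalences attached to the stratified Mukai flop
$X \to Z \leftarrow X^+$ on a Grassmann variety $G(r,n)$.
Here $X$ and $X^+$ are the total spaces of one-parameter deformations of
$X_0=T^*G(r,n)$ and $X_0^+=T^*G(n-r,n)$.
The conjecture of Bondal--Orlov \cite{BO} and Kawamata \cite{K1} predicts an
equivalence for a flop, but it does not specify the functor.
One is thus led to the following question (cf.\ \cite{N2}, \cite{CF}):

\begin{Prob}\label{problem}
Which line bundles, on which common resolutions of the two sides of the flop,
induce equivalences of derived categories?
Which coherent sheaves on the fiber product do so?
\end{Prob}

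Equivalences for $r=1$ were found in \cite{BO}, \cite{K1} and \cite{N1}.
For general $r$ there is a common resolution $Y$ of $X$ and $X^+$, due to Markman
\cite{M}, with exceptional divisors $E_1,\dots,E_r$.
In the case of $G(2,4)$, Namikawa \cite{N2} showed that $\cO_Y$ does not give an
equivalence.
Kawamata \cite{K2} proposed another line bundle for $G(2,n)$ and proved that it
gives one when $n=4$.
For all $r$ and $n$, Cautis, Kamnitzer and Licata \cite{CKL} obtained an equivalence
for $X_0$ and $X_0^+$ from a categorical $\mathfrak{sl}_2$-action.
Cautis \cite{C1} described its kernel, extended it to $X$ and $X^+$, and identified
it with Kawamata's for $G(2,4)$.
Tseu \cite{Ts} identified it with a window equivalence.
These works construct and compare particular functors.

We shall prove, for all $r$ and $n$, that Problem~\ref{problem} has only one
solution. The line bundle $\cO_Y(\sum c_sE_s)$ gives an equivalence if and only if
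\[
c_s=\binom{s}{2}+sc_1 \qquad (1\le s\le r).
\]
Up to twisting by line bundles on $X$ and $X^+$, every equivalence given by a line
bundle on \emph{any} common resolution, or by \emph{any} torsion free sheaf on the
fiber product, is this one (Corollary~\ref{cor}).
More generally, it is characterized among all complexes by the absence of negative
cohomology and of torsion in degree $0$, for the kernel and for its inverse
(Theorem~\ref{main}).
For the cotangent bundles the absence of negative cohomology alone suffices, so that
we classify all equivalences over the base whose kernels are sheaves
(Theorem~\ref{central}).
We also show that for $n>2r$ no complex at all on a common resolution of the
cotangent bundles gives an equivalence.

The existence part, which removes the assumption $n=4$ from \cite{K2}, is a short
deduction from Cautis' theorem. The main point is the uniqueness.
We assume neither equivariance, nor vanishing of higher direct images, nor any
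Cohen--Macaulay property; all three are conclusions.
A positivity argument in equivariant $K$-theory determines the kernel in codimension
two. Quantization and Bernstein's inequality then exclude modifications in higher
codimension.
We do not determine all Fourier--Mukai equivalences (see Remark~\ref{last}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Stratified Mukai flop}

We work over $\C$. Let $V$ be a vector space of dimension $n$, let $1\le r\le n/2$,
and put
\[
m=n-2r,\qquad d=r(n-r),\qquad N=2d+1.
\]
Let $G$ and $G^+$ be the Grassmann varieties of subspaces $S\subset V$ and
$S^+\subset V$ of dimensions $r$ and $n-r$. With $A\in\End(V)$ and $t\in\C$, we set
\[
\begin{split}
X&=\{(S,A,t)\mid \im A\subset S,\ (A-t)S=0\},\\
X^+&=\{(S^+,A,t)\mid \im (A-t)\subset S^+,\ AS^+=0\}.
\end{split}
\]
These are the varieties of \cite{K2}; transposition identifies $X^+$ with the
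variety $X$ for $V^*$.
The projection $\pi:X\to G$ is the total space of the non-trivial extension of
$\cO_G$ by $\Omega^1_G$. Thus $\dim X=N$ and $\omega_X$ is trivial.
We write $\cO_X(1)$ and $\cO_{X^+}(1)$ for the pull-backs of the Pl\"ucker bundles
$\det S^*$ and $\det(V/S^+)$.

Let $Z$ be the common image of $X$ and $X^+$ in $\End(V)\times\C$.
Both varieties are projective over $Z$, and isomorphic to $Z$ where $\rank A=r$,
in particular where $t\neq0$.
A subscript $c$ denotes the fiber over $t=c$.
The group $H=GL(V)\times\C^*$ acts on the whole diagram, the second factor by scaling
$(A,t)$. The locus $t\ne0$ is a single orbit.

Let $W$ be the reduced fiber product $X\times_ZX^+$.
On $W$ the map $A$ factors through a map $a:V/S^+\to S$.
If $b:S\to V/S^+$ is the natural map, then
\begin{equation}\label{ab}
W=\{(S,S^+,a,t)\mid ab=t,\ ba=t\}.
\end{equation}
For $0\le i\le j\le r$, let $W_{ij}\subset W$ be the locus where $t=0$,
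$\rank b=i$ and $\rank a=r-j$. We put
\[
D_s=\overline{W_{ss}}=\bigcup_{i\le s\le j}W_{ij},\qquad
W^\circ=W\setminus\bigcup_{j-i\ge2}W_{ij}.
\]

\begin{Lem}\label{W}
$W$ is irreducible, and $W_{ij}$ is a $GL(V)$-orbit of codimension $(j-i)^2+1$.
The open subset $W^\circ$ is smooth. On it, $\operatorname{div}(t)=\sum_{s=0}^rD_s$
is a simple normal crossing divisor with double loci $W_{s-1,s}$.
\end{Lem}

\begin{proof}
The pairs $(S,S^+)$ with $\rank b=i$ form an orbit.
For $t=0$, the equations say that $a$ is a map $V/(S+S^+)\to S\cap S^+$, and the
stabilizer of the pair acts on these two spaces through the product of their general
linear groups. So $W_{ij}$ is an orbit.

The matrix of $b$ defines a smooth morphism on the bundle of frames of $S$ and
$V/S^+$ over $G\times G^+$.
Hence, locally in the smooth topology, $W$ is the variety $C_r$ of triples $(a,b,t)$
where $a,b$ are $r\times r$ matrices with $ab=ba=t$.
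In suitable bases, any point of $C_r$ with $t=0$ is the limit of the block matrices
$a=\operatorname{diag}(1,\epsilon,\epsilon^2)$,
$b=\operatorname{diag}(\epsilon^2,\epsilon,1)$.
So $C_r$ is irreducible of dimension $r^2+1$.
Splitting off the invertible blocks of $a$ and $b$, we see that $W$ along $W_{ij}$ is
modelled on $C_{j-i}$ at the origin.
Finally $C_0=\C$, and $C_1=\C^2$ with $t=ab$.
\end{proof}

Markman's resolution $f:Y\to X$ is obtained by blowing up the strict transforms of
the loci $\{\rank A\le r-s\}$ for $s=r,\dots,1$, in this order.
It is closely related to Kausz's compactification of $GL_r$ \cite{Kau}.
Let $E_s\subset Y$ be the corresponding exceptional divisors, and let $E_0$ be the
strict transform of $X_0$. We put
\[
F_j=\sum_{s>j}(s-j)E_s\quad(0\le j<r),\qquad
F=\sum_{j=1}^{r-1}F_j=\sum_{s=1}^r\binom s2E_s.
\]

\begin{Lem}\label{Y}
(1) $Y$ is smooth, and $K_Y=\sum s(m+s)E_s=2F+(m+1)F_0$.

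(2) The sheaves $\cO_Y(-F_j)$ are globally generated.

(3) The rational map $f^+:Y\dashrightarrow X^+$ is a morphism, and
\[
\cO_Y(F_0)\cong f^*\cO_X(-1)\otimes f^{+*}\cO_{X^+}(-1).
\]

(4) The morphism $g=(f,f^+):Y\to W$ contracts no divisor, is an isomorphism over
$W^\circ$, and maps $E_s$ onto $D_s$.
\end{Lem}

\begin{proof}
Locally on $G$, the map $A:V\to S$ is a matrix $(t\cdot1_r\mid B)$, where $t$ and the
entries of the $r\times(m+r)$ matrix $B$ are fiber coordinates.
Put $(t_r,B_r)=(t,B)$. Inductively, the center which produces $E_s$ is
$\{t_s=0,\ B_s=0\}$, where $t_s$ and the entries of an $s\times(m+s)$ matrix $B_s$
are part of a coordinate system.
Let $u_s$ be a local equation of $E_s$.
In one chart of the blow-up $u_s=t_s$, and this chart misses the later centers.
In the other charts $t_s=u_st_{s-1}$, and $B_s=u_s(1\oplus B_{s-1})$ after row and
column operations. We put $u_0=t_0$.
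The centers are smooth of codimension $s(m+s)+1$ and are not contained in the
earlier exceptional divisors. This gives (1).

In each final chart we have $t=u_ru_{r-1}\cdots u_i$ for some $i$, and $A$ is
equivalent to the diagonal matrix with entries
$u_ru_{r-1}\cdots u_{\max(i,r-k+1)}$, $1\le k\le r$.
So the minors of $A$ of size $r-j$ generate $\cO_Y(-F_j)$, whence (2).
The kernel of $A$ is a subbundle of rank $n-r$, which defines $f^+$.
The divisor of $\det a$ is $F_0$, whence (3).

The morphism $g$ is surjective, and is an isomorphism where $t\ne0$.
Each $D_s$ is therefore the image of one of $E_0,\dots,E_r$, and the generic rank of
$A$ shows that this is $E_s$. Thus no divisor is contracted.
A proper birational morphism onto a smooth variety which contracts no divisor is an
isomorphism, whence (4).
\end{proof}

In particular $\Pic W^\circ=\Pic Y$ is freely generated by $f^*\cO_X(1)$ and
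$E_1,\dots,E_r$, and the units on $W^\circ$ are constant.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Derived equivalence}

We write $D^b(X)$ for the bounded derived category of coherent sheaves.
Let $X^\sharp$ stand for either $X^+$ or $X$.
An \emph{equivalence kernel} is an object $P\in D^b(X\times X^\sharp)$, supported
set-theoretically on $X\times_ZX^\sharp$, whose integral functor
$\Phi_P:D^b(X)\to D^b(X^\sharp)$ is an equivalence.
Its inverse has the kernel
\[
P^\dagger=R\mathcal{H}om(P,\omega_X\boxtimes\cO_{X^\sharp})[N].
\]
Convolution with $P$ gives isomorphisms
\begin{equation}\label{HH}
\Ext^i(\cO_\Delta,\cO_\Delta)\cong\Ext^i(P,P),
\end{equation}
compatible with restriction over open subsets of $Z$.
Thus $\Ext^{i}(P,P)=0$ for $i<0$, and $\End(P)=\Gamma(X,\cO_X)$.
We write $P(k,l)$ for the twist by $\cO_X(k)\boxtimes\cO_{X^\sharp}(l)$.

We use the following result. In \cite{C1}, our $W^\circ$ and $D_s$ are denoted by
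$\tilde Z^o(r)$ and $Z_s(r)$.

\begin{Thm}[Cautis {\cite[Theorem~4.1]{C1}}]\label{Cautis}
The (underived) direct image of $\cO_{W^\circ}(\sum_s\binom{s+1}2D_s)$ under
$W^\circ\to X\times X^+$ is an equivalence kernel.
Its restriction to $t=0$ is the kernel of the equivalence
$D^b(X_0)\to D^b(X_0^+)$ of \cite{CKL}.
\end{Thm}

Cautis works $\C^*$-equivariantly. This implies the statement above, because the
categories are generated by equivariant bundles, whose $\Ext$ groups are the sums of
their weight spaces.

\begin{Prop}\label{exist}
We have $R^ig_*\cO_Y(F)=0$ for $i>0$. The sheaf
\[
\cK=g_*\cO_Y(F)
\]
is maximal Cohen--Macaulay on $W$, and it is an equivalence kernel.
\end{Prop}

\begin{proof}
By Lemma~\ref{Y}, the divisor $F-K_Y=-F-(m+1)F_0$ is $g$-nef.
Since $g$ is birational, the Kawamata--Viehweg vanishing theorem gives the first
assertion. By duality,
\[
\cK^\dagger\cong Rg_*\cO_Y(K_Y-F)\cong\cK(-m-1,-m-1).
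\]
This is a sheaf, so $\cK$ is maximal Cohen--Macaulay.
Hence $\cK$ is the direct image of its restriction to $W^\circ$.
Since $F+F_0=\sum\binom{s+1}2E_s$, the kernel in Theorem~\ref{Cautis} is
$\cK(-1,-1)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Uniqueness}

\begin{Def}
An equivalence kernel $P$ is \emph{admissible} if $P$ and $P^\dagger$ have no
cohomology sheaves in negative degrees, and $t$ is a non-zero-divisor on $\cH^0(P)$
and on $\cH^0(P^\dagger)$.
\end{Def}

The kernels $\cK(k,l)$ are admissible, and we shall show that there are no others on
$X\times X^+$. The first step holds for arbitrary kernels. It is analogous to the
equivariance of exceptional objects \cite{P}.

\begin{Lem}\label{equivariant}
Every equivalence kernel is represented by a bounded complex of $H$-equivariant
coherent sheaves.
\end{Lem}

\begin{proof}
We recall two standard facts (\cite{H}, Lemmas~3.31, 4.5 and Corollary~5.23).
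If the image of a point sheaf under an equivalence has finite support, then it is a
shifted point sheaf. Over an open set where this holds, the kernel is a shifted line
bundle on the graph of a morphism.

The kernels of the functors $\Psi_h=\Phi_P^{-1}\Phi_{h^*P}$, $h\in H$, form a family
$Q\in D^b(H\times X\times X)$ with support proper over $H\times X$.
Call $(h,z)\in H\times Z$ \emph{good} if $\Psi_h(\cO_x)$ has finite support for all
$x$ over $z$. This is an open condition, and it holds for $h=1$.
A morphism over $Z$ from an open subset of $X$ to $X$ is the inclusion.
Hence $(h,z)$ is good if and only if $h^*\Phi_P(\cO_{hx})\cong\Phi_P(\cO_x)$ up to
shift for all $x$ over $z$.
So the good pairs, viewed as arrows $z\to hz$, are closed under composition and
inversion.
Given $(h,z)$, the conditions that $(h_1,z)$ and $(h_1h^{-1},hz)$ be good define two
non-empty open sets of elements $h_1\in H$. They meet, so $(h,z)$ is good.

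It follows that $Q$ is a line bundle on $H\times\Delta$.
It is trivial, since it is trivial for $h=1$ and $\Pic(H\times X)=\Pic X$.
Thus the pull-backs of $P$ by the action and by the projection
$H\times X\times X^\sharp\to X\times X^\sharp$ are isomorphic.
We normalize the isomorphism to be the identity at $h=1$.
The defect in the cocycle condition is a unit on $H\times H\times X$, hence a constant
times a character of $H\times H$.
It is $1$ on $1\times H$ and on $H\times1$, so it is $1$.
Finally, the pull-backs of $P$ to $H^k\times X\times X^\sharp$ have no negative
self-extensions by (\ref{HH}). Under this condition a descent datum in the derived
category is effective \cite{St}.
\end{proof}

From now on $P$ is an admissible equivalence kernel with an equivariant structure.
Let $\Gamma\subset X\times X^\sharp$ be $W$ if $X^\sharp=X^+$, and the diagonal
$\Delta$ if $X^\sharp=X$.

\begin{Lem}\label{shape}
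$\cH^0(P)$ is a torsion free $\cO_\Gamma$-module of rank one, and
$\dim\Supp\cH^i(P)\le N-i-1$ for $i>0$.
\end{Lem}

\begin{proof}
Where $t\ne0$, the support of $P$ is finite over $X$, so $P$ is a shifted line bundle
on $\Gamma$. Admissibility forces the shift to be zero.
The sheaf $\cH^0(P)$ embeds in its localization at $t$, whence the first assertion.
The same applies to $P^\dagger$.
By biduality, $\cH^i(P)$ has a filtration by subquotients of the sheaves
$\mathcal{E}xt^{N+i+k}(\cH^k(P^\dagger),\cO)$, $k\ge0$.
For $i>0$ their supports have codimension at least $N+i+1$ in $X\times X^\sharp$.
This is clear for $k>0$, and holds for $k=0$ because $\cH^0(P^\dagger)$ is pure of
codimension $N$ (\cite{HL}, Proposition~1.1.10).
\end{proof}

We shall study $P$ on transversal slices. Fix $1\le j\le r$ and write
$V=V'\oplus(\C^2)^{\oplus(r-j)}$. Primes refer to the flop on $G'=G(j,V')$.
Adding $r-j$ copies of the matrix
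$\bigl(\begin{smallmatrix}t&1\\0&0\end{smallmatrix}\bigr)$, of its image and of its
kernel, we obtain embeddings $Z'\subset Z$, $X'\subset X$ and $X'^+\subset X^+$.
As sets, $X'$ and $X'^+$ are the inverse images of $Z'$.

The action map $GL(V)\times X'\to X$ is smooth.
Indeed $GL(V)$ is transitive on $G$, and $X'$ meets a fiber of $\pi$ in the points
$(t,B'\oplus1_{r-j})$, which form a slice transversal to the row and column
operations on $B$. The same holds for $X^+$.
Consequently the inverse images of $X'$ and of $X'^\sharp$ in
$(X\times_ZX^\sharp)_{\mathrm{red}}$ are reduced, and so coincide.
For an equivariant coherent sheaf $\cF$ on $(X\times_ZX^\sharp)_{\mathrm{red}}$, the
derived restrictions along $X'\subset X$ and along $X'^\sharp\subset X^\sharp$ are
therefore one and the same sheaf $\cF'$ on $X'\times X'^\sharp$.
This operation is exact. It commutes with $\dagger$, because the canonical bundles on
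the two sides of each flop are trivial with the same character.

Let $T'\subset GL(V')$ be the diagonal torus. We embed $T=T'\times\C^*$ in $H$,
sending $\zeta\in\C^*$ to
$(1_{V'}\oplus\operatorname{diag}(1,\zeta)^{\oplus(r-j)},\zeta)$.
Then $T$ preserves the slices and acts on them in the standard way.
Its fixed points $x\in X'$ and $y\in X'^\sharp$ are the coordinate subspaces in the
zero sections.
Let $R(T)$ be the representation ring, let a bar denote the inversion of characters,
and write $|u|^2=u\bar u$.
Let $q$ be the weight of the function $t$. If $\chi$ runs over the weights of
$T_x^*G'$, we put
\[
\gamma_x=\prod_\chi(1-\chi),\qquad
\lambda_x=(1-q)\,\gamma_x\prod_\chi(1-q\chi^{-1}).
\]
Thus $\lambda_x$ is the class of $\sum(-1)^k\bigwedge^kT_x^*X'$.
We define $\gamma_y$ and $\lambda_y$ in the same way, and set
\[
h_{xy}(\cF)=\frac{[\text{derived fiber of $\cF'$ at $(x,y)\in X'\times X'^\sharp$}]}
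{\lambda_x\lambda_y}.
\]
This rational function on $T$ is the equivariant Hilbert series of $\cF'$ at $(x,y)$.
It is additive in $\cF$. So $h_{xy}(P)$ is defined, by taking cohomology sheaves and
filtering them by powers of the ideal of the reduced fiber product.

\begin{Lem}\label{unitary}
For every fixed point $x\in X'$,
\[
\sum_y\lambda_x\bar\lambda_y\,|h_{xy}(P)|^2=1.
\]
\end{Lem}

\begin{proof}
Consider the $T$-equivariant Grothendieck groups of $X$ and $X^\sharp$ with supports
in the fibers $G'$ and $G'^\sharp$ over the origin of $Z'$.
Over the fraction field of $R(T)$, they have the bases $[\cO_x]$ and $[\cO_y]$.
We claim that
\[
[\Phi_P(\cO_x)]=\sum_y\lambda_xh_{xy}(P)[\cO_y],\qquad
[\Phi_{P^\dagger}(\cO_y)]=\sum_x\bar\lambda_y\overline{h_{xy}(P)}[\cO_x].
\]
By additivity we may replace $P$ by a sheaf $\cF$ as above, and then by $\cF'$.
The first equality is the localization formula.
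So is the second, since the derived fiber of $\cF'^\dagger$ has the class
\[
(-1)^{\dim X'}\det(T^*_xX')\,\overline{\lambda_x\lambda_yh_{xy}}
=\lambda_x\bar\lambda_y\bar h_{xy}.
\]
Now take the coefficient of $[\cO_x]$ in
$[\Phi_{P^\dagger}\Phi_P(\cO_x)]=[\cO_x]$.
\end{proof}

\begin{Lem}\label{codim2}
If $X^\sharp=X^+$, then $P\cong\cK(k,l)$ outside $W\setminus W^\circ$ for some
integers $k,l$.
\end{Lem}

\begin{proof}
Let $L$ be the double dual of $\cH^0(P)$ on $W^\circ$, an equivariant line bundle.
By Lemmas~\ref{W} and \ref{shape}, on $W^\circ$ the sheaves $L/\cH^0(P)$ and
$\cH^1(P)$ are supported on the orbits $W_{j-1,j}$, and $\cH^i(P)=0$ for $i\ge2$.

\emph{Step 1.} We expand Lemma~\ref{unitary} at $q=1$.
Fix $j$ and a fixed point $x\in X'$. For a fixed point $y$, let $e(y)$ be the
dimension of the intersection of the two coordinate subspaces $x,y\subset V'$.
Then $(x,y)\in W_{j-e(y),j}$.

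There is one $y$ with $e(y)=0$. Near $(x,y)$, the kernel is a line bundle on the
smooth variety $W'$, and $t=0$ cuts out $G'\times G'^+$.
So $h_{xy}$ is a character divided by $(1-q)\gamma_x\gamma_y$.
The weights of $T^*_yG'^+$ are the $\chi^{-1}$. Hence this point contributes
\[
\prod_\chi\frac{(1-q\chi^{-1})(1-q^{-1}\chi^{-1})}{(1-\chi^{-1})^2}
=\prod_\chi\Bigl(1-\frac{|1-q|^2}{|1-\chi|^2}\Bigr).
\]

Let $e(y)>0$. The component of the $T'$-fixed locus of $X'\times X'^+$ through
$(x,y)$ is a plane, whose coordinates are the two functions $t$.
It meets $W'$ only at $(x,y)$, because $S$ and $S^+$ are complementary when $t\ne0$.
Restricting first to this plane, we see that the derived fiber at $(x,y)$ has a class
divisible by $(1-q)^2$. So $h_{xy}$ has no pole along $q=1$, and we can put
\[
p_y=(\gamma_x\gamma_yh_{xy})|_{q=1}.
\]
We subtract $1$ from both sides of Lemma~\ref{unitary}, divide by $|1-q|^2$, and set
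$q=1$. The result is
\begin{equation}\label{norm}
\sum_{e(y)>0}|p_y|^2=\sum_\chi\frac1{|1-\chi|^2}.
\end{equation}

Let $e(y)=1$. Near $(x,y)$ the variety $W'$ is smooth, and $t=0$ is the transversal
union of $D'_j=G'\times G'^+$ and $D'_{j-1}$.
The conormal weight $\beta_y$ of $D'_{j-1}$ is the weight of the local function
$\det b$. The conormal weight of $D'_j$ is $q\beta_y^{-1}$.
If $z_1,z_2,\dots$ are the weights of $V'$, then $\beta_y=z_i/z_k$, where the $i$-th
basis vector lies in both $x$ and $y$, and the $k$-th lies in neither.
Thus $y\mapsto\beta_y$ is a bijection onto the set of weights $\chi$.
The sheaves $L/\cH^0(P)$ and $\cH^1(P)$ both enter the class of $P$ with a minus
sign, and along $W_{j-1,j}$ they are filtered by equivariant vector bundles on this
orbit. Therefore, up to a character,
\[
h_{xy}=\frac{1-(1-\beta_y)(1-q\beta_y^{-1})\tilde v_y}
{\gamma_x\gamma_y(1-q\beta_y^{-1})},
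\]
where $\tilde v_y$ is the class of a representation whose dimension is the sum of
the generic lengths of these two sheaves along $W_{j-1,j}$.
Put $v_y=\tilde v_y|_{q=1}$ and
\[
w_y=|(1-\beta_y)v_y|^2-v_y-\bar v_y\in R(T').
\]
Then $|p_y|^2=|1-\beta_y|^{-2}+w_y$, and (\ref{norm}) becomes
\begin{equation}\label{positive}
\sum_{e(y)=1}w_y+\sum_{e(y)\ge2}|p_y|^2=0.
\end{equation}

\emph{Step 2.} We show that all terms in (\ref{positive}) vanish.
Let $a_k\in\mathbb{Z}$ be the coefficient of $\beta_y^k$ in $v_y$.
The constant term of $w_y$ is at least
\[
\sum_k(a_k-a_{k-1})^2-2a_0\ \ge\ \sum_k|a_k-a_{k-1}|-2a_0\ \ge\ 0,
\]
and it is positive if $v_y$ involves a character which is not a power of $\beta_y$.
The second sum in (\ref{positive}) is a Laurent polynomial, because the first one is,
and it is non-negative on the compact torus in $T'$.
Integrating over this compact torus, we conclude that
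\begin{equation}\label{far}
p_y=0\quad\text{for } e(y)\ge2,
\end{equation}
and that for $e(y)=1$ we have $v_y\in\mathbb{Z}[\beta_y^{\pm1}]$ and $w_y$ has no
constant term.
Then different $w_y$ have no monomials in common, so each $w_y$ is zero.
This says that $u=1-|1-\beta_y|^2v_y$ satisfies $u\bar u=1$.
Hence $u=\pm\beta_y^k$. Since $u\equiv1$ modulo $(1-\beta_y)^2$, we get $u=1$ and
$v_y=0$. So the generic lengths vanish.
As $j$ was arbitrary, $P=L$ on $W^\circ$.

\emph{Step 3.} After twisting $P$ by a power of $\cO_X(1)$ and a character of $H$, we
may assume that $L=\cO(\sum c_sD_s)$ with its natural linearization.
By Lemma~\ref{Y}(3), it remains to prove that $c_j-2c_{j-1}+c_{j-2}=1$ for
$2\le j\le r$.

Choose integers $\alpha_0,\alpha_1$ such that $c^1_s=\binom s2+\alpha_1s+\alpha_0$
equals $c_s$ for $s=j-2$ and $s=j-1$.
Let $P_1=g_*\cO_Y(\sum_{s=0}^r c^1_sE_s)\cong\cK(-\alpha_1,-\alpha_1)$.
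It is admissible, so (\ref{far}) holds for $P_1$ as well.
Let $U\subset W$ be the complement of the $D_s$ with $s\notin\{j-2,j-1,j\}$.
Then $U\supset W_{j-2,j}$ and $U\setminus D_j\subset W^\circ$.
We regard $\cH^0(P)$ and $P_1$ as sheaves of rational functions, with intersection
$I$. On $U$ the difference $[P]-[P_1]$ is
\[
\xi=[\cH^0(P)/I]-[P_1/I]+\sum_{i>0}(-1)^i[\cH^i(P)].
\]
All these sheaves are supported on $D_j\cap U$, and $\xi$ has rank $c_j-c_j^1$ there.

Take $y$ with $e(y)=2$. Since $D_j'=G'\times G'^+$ is smooth,
$\gamma_x\gamma_yh_{xy}(\xi)$ is the derived fiber of $\xi'$ at the point
$(x,y)$ of $D_j'$. It is thus an element of $R(T)$ whose value at $1\in T$ is
$c_j-c_j^1$. By (\ref{far}) for $P$ and $P_1$, it vanishes when $q=1$.
Hence $c_j=c_j^1$.
\end{proof}

\begin{Lem}\label{diagonal}
If $X^\sharp=X$, then $P\cong\cO_\Delta(k)$, for some $k$, on an invariant open subset
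$U\subset X\times X$ with $\dim(\Delta\setminus U)\le N-3$.
\end{Lem}

\begin{proof}
The double dual of $\cH^0(P)$ on $\Delta$ is some $\cO_\Delta(k)$.
Let $U$ be the complement of the supports of $\cO_\Delta(k)/\cH^0(P)$ and of the
$\cH^i(P)$ with $i>0$.
Then $\Delta\setminus U$ is invariant of codimension at least two.
The orbit of $X_0$ where $\rank A=r-j$ has codimension $j(m+j)+1$ in $X$.
So we only have to exclude the orbit with $j=1$ when $m=0$.

In this case $G'=\mathbb{P}^1$ has two fixed points $x\ne y$.
The orbit of $(x,y)$ has dimension $N-1$ and misses $\Delta$, so $h_{xy}=0$ by
Lemma~\ref{shape}. Hence $|\lambda_xh_{xx}|^2=1$.
As before, $\lambda_xh_{xx}$ is a character times
$u=1-(1-q)(1-q\chi^{-1})\tilde v$, where $\dim\tilde v$ is the sum of the generic
lengths of $\cO_\Delta(k)/\cH^0(P)$ and $\cH^1(P)$ along the orbit in question.
Now $\pm u$ is a character, and $u=1$ where $q=1$ and where $q=\chi$.
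So $u=1$ and $\tilde v=0$.
\end{proof}

In higher codimension the cohomology sheaves may cancel in $K$-theory, and we use
deformations instead. We first recall the obstruction calculus for complexes
(cf.\ \cite{Lo}) in a graded form.

Let $\cA$ be a vector bundle on a smooth projective variety, with a finite affine
open covering $\{U_i\}$ whose intersections we denote by $U_I$.
Let $\cR=\bigoplus_{k\ge0}\cR_k$ be a sheaf of graded algebras with a central
non-zero-divisor $\tau$ of degree one, such that
$\cR(U_I)/\tau=\Gamma(U_I,\Sym\cA)$.
A \emph{diagram} is a system of graded $\cR(U_I)$-modules with compatible restriction
maps. The diagram freely generated by one homogeneous element over one $U_I$ is
projective, and we call direct sums of these \emph{free}.

Let $\cE$ be a bounded complex of $\C^*$-equivariant coherent sheaves on
$\Spec\Sym\cA$. Passing from such complexes to diagrams over $\cR/\tau$ is fully
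faithful on derived categories, the right adjoint being the \v Cech complex.
Choose a free resolution of the diagram of $\cE$ which is bounded above and has
internal degrees bounded below.
Let $M^\bullet$ consist of the free diagrams over $\cR$ on the same generators, and
lift the differential to a map $\partial$ on $M^\bullet$.
The reduction of $\partial^2/\tau$ modulo $\tau$ is a cocycle. Its class
\[
o\in\Ext^2(\cE,\cE)_{-1},
\]
where the subscript is the internal degree, does not depend on the lift.

\begin{Lem}\label{lift}
Assume that $o=0$ and that $\Ext^2(\cE,\cE)_{-k}=0$ for $k\ge2$.
Then $\partial$ can be chosen so that $\partial^2=0$.
The complexes $M^\bullet(U_I)$ have bounded and finitely generated cohomology.
If $\cR$ is a commutative quasi-coherent algebra, then $M^\bullet$ comes from an
equivariant object of $D^b(\Spec\cR)$ whose derived restriction to $\tau=0$ is $\cE$.
\end{Lem}

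\begin{proof}
If $\tau^k$ divides $\partial^2$, then $\partial^2/\tau^k$ reduces to a cocycle of
internal degree $-k$. By assumption it is the coboundary of some $\eta$.
Subtracting $\tau^k$ times a lift of $\eta$ from $\partial$ makes $\partial^2$
divisible by $\tau^{k+1}$.
This process stabilizes in each internal degree, since the degrees are bounded below.
The quotient of $H^i(M^\bullet(U_I))$ by $\tau$ embeds in $H^i(\cE(U_I))$, so the
graded Nakayama lemma gives the second assertion.
In the commutative case, the same lemma shows that the maps
$\cR(U_J)\otimes_{\cR(U_I)} M^\bullet(U_I)\to M^\bullet(U_J)$ are
quasi-isomorphisms. So the \v Cech complex of $M^\bullet$ is the required object.
\end{proof}

The double dual argument in the next proof is modelled on Gabber's maximality
principle for filtered modules (see \cite{Bj}). Quantization was used to construct
equivalences for symplectic resolutions by Kaledin \cite{Kal}; here it serves to
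exclude them.

\begin{Lem}\label{extend}
Let $P_1$ be an equivariant maximal Cohen--Macaulay sheaf on $\Gamma$.
Assume that $P\cong P_1$ equivariantly on an invariant open subset
$U\subset X\times X^\sharp$ with $\dim(\Gamma\setminus U)\le N-3$.
Then $P\cong P_1$.
\end{Lem}

\begin{proof}
Since $P_1$ is the direct image of $P_1|_U$, Lemma~\ref{shape} gives an inclusion
$\cH^0(P)\subset P_1$. It suffices to prove that this is an equality.
Indeed, the same argument then gives $\cH^0(P^\dagger)=P_1^\dagger$, and we obtain
morphisms $P_1\to P\to P_1$ whose composition is an isomorphism on $U$, hence
everywhere. As $\End(P)$ is a domain, the direct summand $P_1$ is all of $P$.

\emph{Step 1.} Fix $S\in G$, and let $\cF$ be the structure sheaf of
$\pi^{-1}(S)$. Put $\cE=\Phi_P(\cF)$ and $\cE_1=\Phi_{P_1}(\cF)$.
Equivariant sheaves on $X\times X^\sharp$ are flat over the homogeneous space $G$,
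and are determined by their fibers over $S$.
The fiber of $X\times_ZX^\sharp$ over $S$ is a closed subscheme of $X^\sharp$.
Hence $\cE$ has no negative cohomology, $\cE_1$ is a Cohen--Macaulay sheaf of
dimension $d+1$, and $\cH^0(\cE)\subset\cE_1$.
Moreover $\cE\cong\cE_1$ outside a closed set $\Sigma\subset X_0^\sharp$ with
$\dim(\Sigma\cap\Supp\cE_1)\le d-2$.
We have to prove that $\cH^0(\cE)=\cE_1$.

We have $X^\sharp=\Spec\Sym\cA$, where $\cA$ is the Atiyah algebra of $\cO(1)$ on
$G^\sharp$. Consider the sheaf on $G^\sharp$ of $\C^*$-invariant differential
operators on the principal bundle of $\cO(1)$, and let $\cR$ be its Rees algebra for
the order filtration. Then $\cR/\tau=\Sym\cA$.
We cover $G^\sharp$ by affine spaces $\C^d$. On each of them $\cR$ has the sections
\[
R=\C[t,\tau]\langle x_1,\dots,x_d,\xi_1,\dots,\xi_d\rangle,\qquad
[\xi_i,x_i]=\tau,
\]
where all other commutators vanish, the $x_i$ have degree $0$, and the other
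generators have degree $1$. Since $\Phi_P$ is an equivariant equivalence,
\[
\Ext^2(\cE,\cE)\cong\Ext^2(\cF,\cF)\cong
\textstyle\bigwedge^2T_SG\otimes\Gamma(\pi^{-1}(S),\cO)
\]
has no elements of negative degree. So Lemma~\ref{lift} applies to $\cE$.

\emph{Step 2.} We work on one chart, and identify sheaves with modules over the
polynomial ring $\bar R=R/\tau$ of dimension $2d+1$.
Let $M$ and $M_1$ be the cohomology modules of the lifted complex in degrees $0$ and
$1$. Since $\cH^{-1}(\cE)=0$, the module $M$ has no $\tau$-torsion, and we have an
exact sequence
\[
0\to M/\tau M\to\cH^0(\cE)\to M_1[\tau]\to0,
\]
where $[\tau]$ denotes the kernel of $\tau$.
Let $M_t\subset M_1$ be the submodule of elements killed by a power of $\tau$.
Then $M_t/\tau M_t\subset M_1/\tau M_1\subset\cH^1(\cE)$ is supported on $\Sigma$.
The $\tau$-adic filtration of $M_t$ is finite, and its graded pieces are quotients of
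$M_t/\tau M_t$. So $M_1[\tau]$ is also supported on $\Sigma$. Therefore
\[
C=\cE_1/(M/\tau M)
\]
is supported on $\Sigma\cap\Supp\cE_1$. It is enough to prove that $C=0$.

We have $\Ext^i_{\bar R}(C,\bar R)=0$ for $i\le d+2$. Hence
$\Ext^i_{\bar R}(M/\tau M,\bar R)=\Ext^i_{\bar R}(\cE_1,\bar R)$ for $i\le d+1$, and
the right hand side vanishes unless $i=d$.
We apply the graded Nakayama lemma to the exact sequences
\[
0\to\Ext^i_R(M,R)/\tau\to\Ext^i_{\bar R}(M/\tau M,\bar R)\to
\Ext^{i+1}_R(M,R)[\tau]\to0.
\]
We find that $\Ext^i_R(M,R)=0$ for $i<d$ and for $i=d+1$.
Moreover, the right module $M^*=\Ext^d_R(M,R)$ has no $\tau$-torsion, and
$M^*/\tau M^*$ is the Cohen--Macaulay module $\Ext^d_{\bar R}(\cE_1,\bar R)$.
By the same argument, $R\Hom_R(M^*,R)[d]$ is a single module $M^{**}$ without
$\tau$-torsion, and $M^{**}/\tau M^{**}=\cE_1$.

The truncation morphism $M^*[-d]\to R\Hom_R(M,R)$ induces a map $M\to M^{**}$, which
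reduces modulo $\tau$ to the inclusion $M/\tau M\subset\cE_1$.
Its cokernel $\tilde C$ therefore has no $\tau$-torsion, and
$\tilde C/\tau\tilde C=C$.
Thus $\tilde C/(\tau-1)\tilde C$ is a filtered module over the ring of differential
operators on $\C^d$, with associated graded module $C$.
As $t$ is nilpotent on $C$, the module $C$ is finitely generated over $\C[x,\xi]$.
So the filtration is good, and the characteristic variety has dimension at most
$d-2$. By Bernstein's inequality, the characteristic variety of a non-zero module has
dimension at least $d$ (\cite{HTT}, Corollary~2.3.2). Hence $C=0$.
\end{proof}

\begin{Thm}\label{main}
Let $1\le r\le n/2$. The admissible equivalence kernels on $X\times X^+$ are exactly
the sheaves $\cK(k,l)$, $k,l\in\mathbb{Z}$.
Those on $X\times X$ are exactly the line bundles on the diagonal.
\end{Thm}

\begin{proof}
These sheaves are admissible equivalence kernels, by Proposition~\ref{exist} in the
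first case. Conversely, an admissible equivalence kernel is equivariant by
Lemma~\ref{equivariant}.
By Lemma~\ref{codim2} or \ref{diagonal}, it agrees with one of these sheaves along
$\Gamma$ outside codimension three.
The isomorphism becomes equivariant after a twist by a character of $H$, and
Lemma~\ref{extend} completes the proof.
\end{proof}

\begin{Cor}\label{cor}
(1) The functor
\[
D^b(X)\to D^b(X^+),\qquad
\cE\mapsto Rf^+_*\bigl(Lf^*\cE\otimes\cO_Y(\textstyle\sum_{s=1}^rc_sE_s)\bigr)
\]
is an equivalence if and only if $c_s=\binom s2+sc_1$ for all $s$.

(2) Let $g_1:Y_1\to W$ be any proper birational morphism from a smooth variety, that
is, any common resolution of the flop.
A vector bundle $L$ on $Y_1$ induces an equivalence $D^b(X)\to D^b(X^+)$ if and only
if $R^ig_{1*}L=0$ for $i>0$ and $g_{1*}L\cong\cK(k,l)$ for some $k,l$.

(3) The torsion free sheaves on $W$ which induce equivalences are the $\cK(k,l)$.
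\end{Cor}

\begin{proof}
In (2) the kernel is $P=Rg_{1*}L$, and
$P^\dagger\cong Rg_{1*}(L^*\otimes\omega_{Y_1})$.
In (3), the sheaves $\cH^i(P^\dagger)\cong\mathcal{E}xt^{N+i}(P,\cO)$ vanish for
$i<0$, and are pure of dimension $N$ for $i=0$.
In both cases an equivalence kernel is therefore admissible, and Theorem~\ref{main}
applies. By (2), Proposition~\ref{exist} and $\Pic Y=\Pic W^\circ$, the line bundles
on $Y$ which give equivalences are the $\cO_Y(F+lF_0)\otimes f^*\cO_X(k)$.
This proves (1).
\end{proof}

For $r=2$ the condition in (1) is $c_2=2c_1+1$.
Our $E_1$ and $E_2$ are the divisors $E_2$ and $E_1'$ of \cite{K2}, and the functor
$\Phi$ defined there has $(c_1,c_2)=(n-3,2n-5)$.
Hence $\Phi$ and its adjoint $\Psi$ are equivalences for all $n\ge4$.
On the other hand, neither $\cO_Y$ nor $\omega_Y$ gives an equivalence for any
$r\ge2$, which extends \cite{N2}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

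\section{Cotangent bundles}

We define equivalence kernels $P_0\in D^b(X_0\times X_0^+)$ as before, requiring
support in $W_0=\bigcup_sD_s$, and we put
$P_0^\dagger=R\mathcal{H}om(P_0,\cO)[2d]$.
The isomorphisms (\ref{HH}) and Lemma~\ref{equivariant} hold for them with the same
proofs. If $n=2r$, then
\[
\iota:X^+\to X,\qquad(S^+,A,t)\mapsto(S^+,A-t,-t)
\]
is an isomorphism. It is not defined over $Z$, but its restriction
$\iota_0:X_0^+\to X_0$ is defined over $Z_0$.

We reduce the classification to Theorem~\ref{main} by deforming the kernel, as in
\cite{To} and \cite{HMS}. We must also show that the deformation goes in the expected
direction.

\begin{Prop}\label{deform}
Let $P_0$ be any equivalence kernel on $X_0\times X_0^+$. Then one of the following
holds.

(a) $P_0$ is the derived restriction to $t=0$ of an object of
$D^b(X\times_{\mathbb{A}^1} X^+)$ whose direct image in $X\times X^+$ is an
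equivalence kernel.

(b) $n=2r$, and the same holds for $(1\times\iota_0)_*P_0$, with $X$ in place of
$X^+$.

In both cases the extension is $\C^*$-equivariant.
\end{Prop}

\begin{proof}
We make $P_0$ equivariant. By (\ref{HH}) and the local-to-global spectral sequence,
$\Ext^2(P_0,P_0)$ has a filtration by subquotients of
\[
H^2(X_0,\cO),\qquad H^1(X_0,T_{X_0}),\qquad H^0(X_0,\textstyle\bigwedge^2T_{X_0}).
\]
The bundle $T_{X_0}$ is an extension of $\pi^*T_G$ by $\pi^*\Omega^1_G$, the latter
being generated in degree $-1$. So the first group has no part of negative degree.
The negative part of the second is $H^1(G,\Omega_G^1)=\C$, in degree $-1$.
The third vanishes in degrees $\le-2$, because $H^0(G,\Omega^2_G)=0$.
In particular $\Ext^2(P_0,P_0)_{-k}=0$ for $k\ge2$.

For $(\alpha,\alpha^+)\in\C^2$, let $\cX$ and $\cX^+$ be the families over the
$\tau$-line obtained from $X$ and $X^+$ by the substitutions $t=\alpha\tau$ and
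$t=\alpha^+\tau$.
The obstruction class of $P_0$ for $\cX\times_{\mathbb{A}^1}\cX^+$ has the form
$\alpha o+\alpha^+o^+$, as one sees by lifting the differential to $X\times X^+$.
The families are trivial over affine open subsets of $G$ and $G^+$, so $o$ and $o^+$
vanish over a dense open subset of $Z_0$.
Hence their images in $H^0(X_0,\bigwedge^2T_{X_0})$ are zero, and they lie in a space
of dimension at most one.
We choose $(\alpha,\alpha^+)\ne(0,0)$ with $\alpha o+\alpha^+o^+=0$.
Lemma~\ref{lift} gives an equivariant extension $M$ of $P_0$ to
$\cX\times_{\mathbb{A}^1}\cX^+$.

By the graded Nakayama lemma, $\Supp M$ is finite over $\cX\times G^+$ and over
$G\times\cX^+$. So it is proper over both factors.
The adjunction morphisms between $\cO_\Delta$ and the convolutions of $M$ with its
adjoint kernel (see \cite{AL}) are equivariant, and are isomorphisms modulo $\tau$.
Hence they are isomorphisms, and $M$ induces an equivalence.
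We obtain isomorphisms of graded $\C[\tau]$-algebras
\[
\Gamma(\cX^+,\cO)\cong\End(M)\cong\Gamma(\cX,\cO).
\]
Modulo $\tau$, they send the entries of the matrix $A^+$ on $\cX^+$ to those of the
matrix $A$ on $\cX$. These functions have degree one.
Therefore $A^+=A+\tau B$ on $\Supp M$, for a constant matrix $B$.

Since $\Supp M$ maps onto both factors, translation by $B$ carries
$Z_\alpha\subset\End(V)$ onto $Z_{\alpha^+}$.
The translations preserving $Z_\alpha$ form a subspace of $\mathfrak{sl}(V)$ which is
stable under conjugation and has dimension at most $2d<n^2-1$. So this subspace is
zero. It contains the difference of any two conjugates of $B$, hence $B$ is a scalar.
The eigenvalues of an element of $Z_\alpha$ are $\alpha$ and $0$, with multiplicities
$r$ and $n-r$.
Comparing with $Z_{\alpha^+}$, we see that $\alpha\ne0$, and we rescale so that
$\alpha=1$. Then either $B=0$ and $\alpha^+=1$, which is (a), or $n=2r$ and
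$B=\alpha^+=-1$. In the latter case $(1\times\iota)_*M$ is supported on
$X\times_ZX$, which is (b).
\end{proof}

\begin{Thm}\label{central}
Let $P_0$ be an equivalence kernel on $X_0\times X_0^+$.

(1) Assume that $P_0$ and $P_0^\dagger$ have no cohomology in negative degrees; this
holds whenever $P_0$ is a coherent sheaf.
Then either $P_0\cong\cK(k,l)|_{t=0}$ for some $k,l$, or $n=2r$ and $P_0$ is a line
bundle on the graph of $\iota_0^{-1}$.
Conversely, all these sheaves are equivalence kernels.

(2) If $n>2r$, then $\Supp P_0=W_0$.
In particular, no complex on a common resolution of $X_0$ and $X_0^+$ induces an
equivalence.
\end{Thm}

\begin{proof}
(1) If $P_0$ is a sheaf, then $\mathcal{E}xt^i(P_0,\cO)=0$ for $i<2d$, since $W_0$ has
codimension $2d$. So the assumption holds.
Let $M$ be the extension given by Proposition~\ref{deform}. The exact sequences
\[
0\to\cH^i(M)/t\to\cH^i(P_0)\to\cH^{i+1}(M)[t]\to0
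\]
and the graded Nakayama lemma show that $\cH^i(M)=0$ for $i<0$, and that $t$ is a
non-zero-divisor on $\cH^0(M)$. The same holds for the dual.
So the direct image of $M$ is admissible, and we apply Theorem~\ref{main}.
The converse follows from Theorem~\ref{Cautis}.

(2) We are in case (a). The support of $M$ contains the part of $W$ where $t\ne0$,
hence all of $W$. So $\Supp P_0=W_0$, which has $r+1$ components.
The direct image of a complex on a common resolution is supported on the single
component $D_0$.
\end{proof}

\begin{Rem}\label{last}
(1) Theorem~\ref{main} fails if admissibility is dropped.
For $r=1$, the structure sheaf $\cO_G$ of the zero section is a spherical object on
$X$, and the powers of its twist shift it by arbitrarily large amounts.
Composing them with $\Phi_{\cK}$ gives infinitely many equivalence kernels other than
the $\cK(k,l)$.

(2) The strongest statement one could hope for is that every equivalence kernel is,
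up to shift, a convolution of the kernels $\cK(k,l)$ and their inverses.
We have not proved this. Our argument uses admissibility twice: to obtain the signs
in (\ref{positive}), and to ensure that the module $M$ in Lemma~\ref{extend} has no
$\tau$-torsion. Lemmas~\ref{equivariant} and \ref{unitary} and
Proposition~\ref{deform} do not need it.
\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
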